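\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Punct}{\operatorname{Punct}}
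\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\refc}{\mathrm{ref}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\emph{#1.}\enspace}

\title{\textbf{NEGATIVE CONTACTS AT PRIME ROOT ORDERS: A SHORT COMPARISON OF
PUNCTURED AND ROOT-STACK GROMOV--WITTEN THEORIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth projective pair $(X,D)$, Wang proved that the refined punctured
cycle of Battistella--Nabijou--Ranganathan pushes forward, in genus one, to
the negative-contact cycle of Fan--Wu--You. We give a short proof. A single
linear operator produces both theories from cycles on the stack of curves
carrying a degree-zero line bundle and a section. At a large prime root order
$N$, the orbifold cycle on this stack is congruent modulo $N$ to the
logarithmic one, and this congruence determines the constant coefficient.
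A separate argument with the same operator extends the equality to every
genus, by reducing it to the known case without relative markings.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Negative contacts and earlier comparisons}

Gromov--Witten counts with negative contact orders occur in gluing formulas,
and they define the product in the intrinsic mirror ring \cite{GS19}. They
have two constructions. On the logarithmic side,
Abramovich--Chen--Gross--Siebert \cite{ACGS} extend the stable logarithmic
maps of \cite{Chen,GS13} to punctured maps, and
Battistella--Nabijou--Ranganathan (BNR) equip their moduli space with a
refined class \cite{BNR}. On the orbifold side, Cadman imposes tangency
through the ages of maps to a root stack \cite{Cad}, and Fan--Wu--You let ages
close to one encode negative contacts \cite{FWY20,FWY}. Their normalized cycle
is a polynomial in the root order, and the invariants are read from its
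constant coefficient.

For nonnegative contacts the constructions agree, by
Abramovich--Cadman--Wise \cite{ACW} and Tseng--You \cite{TY} together with
Abramovich--Marcus--Wise \cite{AMW}. With negative contacts, BNR prove
agreement in genus zero and suggest that it persists in higher genus
\cite[Introduction]{BNR}.

\subsection{The genus-one problem}

In positive genus the universal orbifold space has components with no
logarithmic counterpart. Crumplin classifies them and computes how they grow
with the root order \cite{Cru}. Building on this, Wang proves the genus-one
comparison \cite[Theorem~1.3]{W}. That proof fixes a highly divisible root
order, compares it with its multiples, and passes through a space carrying
both logarithmic and root data. It needs bounds on tropical slopes, properness
of these comparisons, and the generic multiplicity of each component.

We compare the two theories in a stack that carries neither logarithmic nor
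root data, and we let the root order run through the primes. The ingredients
just listed are then unnecessary.

\subsection{Main results}

\paragraph{Numerical data.}
Let $X$ be a smooth projective complex variety and $D\subset X$ a smooth
divisor. The datum $\Gamma=(g,n,\beta,\rho,\boldsymbol\mu)$ records a genus,
$n$ interior markings, a curve class, and $\rho$ relative markings $x_i$ with
nonzero contact orders $\mu_i$ of sum $D\cdot\beta$. Let $P$ be the set of
markings with $\mu_i<0$, and put $\ell=n+\rho$, $m=|P|$ and $\rho_+=\rho-m$.

\paragraph{The two cycles.}
Write $\Mbar=\Mbar_{g,\ell}(X,\beta)$ and
$B_\Gamma=\Mbar\times_{X^\rho}D^\rho$. Let $\Punct_\Gamma(X\mid D)$ be the
stack of basic stable punctured maps. Let $\Mbar_\Gamma(X_{D,N})$ be the stack
of twisted stable maps to the $N$th root stack, with untwisted interior
markings and age $\mu_i/N$ modulo $1$ at $x_i$. Their forgetful maps to
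$B_\Gamma$ are denoted $\varrho$ and $\tau_N$. Set
\[
 \fp_\Gamma=\varrho_*[\Punct_\Gamma(X\mid D)]^{\refc},\qquad
 F_\Gamma(N)=N^m\,\tau_{N*}[\Mbar_\Gamma(X_{D,N})]^{\vir}.
\]
For large $N$, the second class is a polynomial whose constant coefficient
$\CT_NF_\Gamma(N)$ is the Fan--Wu--You cycle $\mathfrak c_\Gamma(X/D)$; see
Theorem~\ref{thm:FWY}.

\begin{theorem}[Genus one; Wang]\label{thm:one}
If $g=1$, then
\[
 \fp_\Gamma=\mathfrak c_\Gamma(X/D)=\CT_NF_\Gamma(N)
 \quad\text{in }A_{d_\Gamma}(B_\Gamma)_{\mathbf Q},
\]
where $d_\Gamma=\int_\beta c_1(T_X(-\log D))+n+\rho_+$.
\end{theorem}

\begin{theorem}[Arbitrary genus]\label{thm:all}
The same equalities hold for every $g$, in dimension
$d_\Gamma+(1-g)(\dim X-3)$.
\end{theorem}

\begin{remark}[Scope]
Sections~\ref{sec:setup}--\ref{sec:one} contain the whole proof of
Theorem~\ref{thm:one}, and use no result of \cite{W} or \cite{Cru}. The
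intermediate statement \cite[Theorem~1.1]{W} about rooted spaces is bypassed,
not reproved. Section~\ref{sec:all} is needed only for Theorem~\ref{thm:all}.
\end{remark}

\subsection{Proof strategy}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Remove the contact orders.}
Let $\fS$ be the stack of curves with a degree-zero line bundle and a section
without isolated zeros. The universal logarithmic and orbifold spaces with all
contacts zero define classes $[\fG]$ and $\zeta_N$ on $\fS$. We construct a
linear map $\Psi$, independent of $N$, with $\fp_\Gamma=\Psi[\fG]$ and
$F_\Gamma(N)=\Psi\zeta_N$.

\item \textbf{Count roots.}
In genus one, both classes are integral combinations of the components of
$\fS$, and $\fG$ is one of these components. The orbifold space has degree one
over $\fG$ and degree $N$ over every other component that occurs. Whatever its
multiplicities, $\zeta_N\equiv[\fG]$ modulo $N$.

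\item \textbf{Reduce modulo large primes.}
A rational polynomial whose value at each large prime is divisible by that
prime has constant coefficient zero. We apply this to
$F_\Gamma(N)-\fp_\Gamma$.
\end{enumerate}

\paragraph{Attribution.}
Describing negative contacts by a zero locus, and the resulting factor $N^m$,
are ideas of BNR \cite[Proposition~3.13 and Section~4.3]{BNR}, developed
further in \cite[Section~3]{W}. The genus-one components and their linear
growth were found by Crumplin \cite{Cru}; we prove the weaker facts that we
need. The projective charts of Lemma~\ref{lem:charts} follow
\cite[Section~5.3]{W}. Extracting a constant coefficient by reduction modulo
the root order is familiar from \cite{JPPZ}. Section~\ref{sec:all} recovers a
universal identity from projective targets in the manner of \cite{BHPSS},
using the approximation method of \cite{Tot,EG}. The contributions here are
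the comparison on $\fS$, the use of a congruence in place of an exact formula,
and the bubbling argument of Section~\ref{sec:all}.

\section{Moduli spaces and conventions}\label{sec:setup}

\subsection{Intersection theory}

Chow groups have rational coefficients. We use them on finite-type stacks over
$\mathbf C$ with affine stabilizers \cite{Kre}. Proper morphisms of
Deligne--Mumford type have pushforwards, compatible with flat and Gysin
pullbacks \cite[Appendix~B]{BS}. Virtual pullbacks are functorial for
compatible obstruction theories and commute with all these operations; see
\cite[Section~4]{Man}, and \cite[Theorem~B.0.1]{HHS} for pushforward in this
generality.

If $e_P=(e_p)_{p\in P}$ are sections of line bundles, $e_P^!$ denotes the
Gysin map to their common zero locus. It is a product of localized first Chern
classes. Since Chow groups ignore nilpotents, the $j$th powers of the sections
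satisfy
\begin{equation}\label{eq:power}
 (e_P^{\,j})^!=j^m\,e_P^! .
\end{equation}

A perfect complex $K$ of amplitude $[0,1]$ on a smooth stack has a stack of
sections $\mathbf V(K)$, with obstruction theory $K^\vee$. Locally
$K=[K^0\to K^1]$, and $\mathbf V(K)$ is the zero locus of the tautological
section of $K^1$ on the total space of $K^0$. Let $K'\to K\to F$ be a
distinguished triangle with $F$ a vector bundle, and let $e$ be the induced
section of $F$ on $\mathbf V(K)$. Locally $K'=[K^0\to K^1\oplus F]$. Thus
$\mathbf V(K')$ is the zero locus of $e$, the obstruction theories are
compatible, and
\begin{equation}\label{eq:sections}
 [\mathbf V(K')]^{\vir}=e^![\mathbf V(K)]^{\vir}.
\end{equation}

\subsection{The Fan--Wu--You cycle}

We quote two results, valid in every genus. Both are also quoted in \cite{W}.

\begin{theorem}[{\cite[Theorems~3.1 and~3.13]{FWY}}]\label{thm:FWY}
For all large integers $N$, the class $F_\Gamma(N)$ agrees with a polynomial
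in $N$ with coefficients in $A_*(B_\Gamma)$. Its constant coefficient is the
graph-sum cycle $\mathfrak c_\Gamma(X/D)$.
\end{theorem}

\begin{theorem}[No relative markings]\label{thm:known}
If $\rho=0$, then $\fp_\Gamma=\mathfrak c_\Gamma(X/D)$.
\end{theorem}

Indeed, both sides are then the pushforward of the virtual class of relative
stable maps, by \cite[Theorem~1.1]{AMW} and
\cite[Definition~3.2 and the sentence after it]{FWY} respectively. In genus
one we use Theorem~\ref{thm:known} only to dispose of the case with no
markings at all. From now on $\ell>0$, so that prestable curves have affine
automorphism groups.

\subsection{The universal target}

Maps to $\cA=[\mathbf A^1/\Gm]$ are line bundles with a section. Put
$\Delta=\sum_i\mu_ix_i$, and let $\sigma_\Delta$ be the canonical rational
section of $\cO(\Delta)$.

For an integer $b$, let $\fP$ be the stack of pairs $(C,M)$, where $C$ is an
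$\ell$-pointed prestable curve of genus $g$ with at most $b$ nodes, and $M$ is
a line bundle of total degree zero whose degree on each subcurve lies in
$[-b,b]$. These conditions are open, and $\fP$ is smooth and of finite type.
Fix $b$ so large that $(C,f^*\cO(D)(-\Delta))\in\fP$ for every $f\in\Mbar$.
Let $\fU$ and $\fU_\Delta$ be the stacks over $\fP$ of sections of $M$ and of
$M(\Delta)$. We write $(C,M,t)$ for objects of $\fU$.

The divisor $D$ defines a strict smooth map $X\to\cA$, with relative tangent
bundle $T_X(-\log D)$. It induces a morphism
\[
 u:\Mbar\longrightarrow\fU_\Delta
 \quad\text{with obstruction theory}\quad
 \bigl(R\pi_*f^*T_X(-\log D)\bigr)^\vee .
\]
We have $B_\Gamma=u^{-1}(\fB)$, where $\fB\subset\fU_\Delta$ is the locus on
which the section vanishes at all relative markings.

Let $\Punct_\Gamma(\cA)$ and $\Orb_\Gamma(\cA_N)$ be the prestable versions of
our two moduli stacks, with targets $\cA$ and its $N$th root $\cA_N$,
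restricted to lie over $\fU_\Delta$. Their classes are as follows.

\begin{itemize}
\item Let $\cA(T)$ be the Artin fan of the cone stack of tropical maps. The
coordinates on its cones are edge lengths and vertex heights. The height $h_p$
of the vertex carrying $p\in P$ defines a section of a line bundle on
$\cA(T)$. The stack $\Punct_\Gamma(\cA)$ is smooth over the common zero locus
of these sections, and its refined class is the pullback of $h_P^![\cA(T)]$
\cite[Section~1]{BNR}.
\item $\Orb_\Gamma(\cA_N)$ is the stack of sections of the root line bundle,
over a smooth stack of twisted curves with a line bundle. It has the
corresponding virtual class.
\end{itemize}

Since $X\to\cA$ is strict, $X_{D,N}=X\times_\cA\cA_N$, and stability refers in
both theories to the underlying coarse map, we have
\begin{equation}\label{eq:basechange}
 \Punct_\Gamma(X\mid D)=\Mbar\times_{\fU_\Delta}\Punct_\Gamma(\cA),\qquad
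 \Mbar_\Gamma(X_{D,N})=\Mbar\times_{\fU_\Delta}\Orb_\Gamma(\cA_N).
\end{equation}
In both cases $u^!$ takes the universal class to the geometric one. For
punctured maps this is the definition \cite[Definition~1.13]{BNR}. For twisted
maps it is functoriality of virtual pullback for the smooth maps
$X_{D,N}\to\cA_N\to B\Gm$, as in \cite[Section~5.2]{ACW}. The relative
obstruction theory is that of $u$, because pushforward from a twisted curve to
its coarse curve is exact.

\subsection{The spaces with all contacts zero}

Put $k=1+\max(\{0\}\cup\{|\mu_i|\})$. We call $N$ \emph{admissible} if it is a
prime greater than $2b$ and $k$. Treating all $\ell$ markings as interior
gives two morphisms
\[
 \lambda:\fL\longrightarrow\fU,\qquad \omega_N:\fO_N\longrightarrow\fU .
\]
Here $\fL$ parametrizes basic logarithmic maps to $\cA$ with all contact
orders zero. It is algebraic and logarithmically smooth
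\cite[Proposition~1.6.1]{AW}.

For the second, let $\fP_N$ parametrize balanced twisted curves $\cC$ with
untwisted markings, together with a line bundle $L$ on which the stabilizers
act faithfully and whose $N$th power descends to an object of $\fP$. This
stack is smooth of dimension $4g-4+\ell$. Then $\fO_N=\mathbf V(R\pi_*L)$
parametrizes sections $s$ of $L$, and $\omega_N$ is given by
$(M,t)=(L^N,s^N)$. As $\chi(L)=1-g$, the virtual dimension of $\fO_N$ is
$3g-3+\ell$.

To obtain charts for $\fU$, let $Y^\circ$ be the total space of $\cO(1,-1)$ on
$\mathbf P^r\times\mathbf P^r$, let $Y$ be its projective completion, and let
$D_Y$ be the zero section. A map $f:C\to Y^\circ$ amounts to a pair $(M,t)$, a
line bundle $H$, and generating $(r+1)$-tuples of sections of $M\otimes H$ and
of $H$. Let $V$ be the open substack of stable maps to $Y$ defined by
\[
 f(C)\subset Y^\circ,\qquad (C,M)\in\fP,\qquad H^1(M\otimes H)=H^1(H)=0 .
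\]

\begin{lemma}[Projective charts]\label{lem:charts}
The morphism $v:V\to\fU$ is unobstructed, hence smooth. The morphisms
$\lambda$ and $\omega_N$ are proper and of Deligne--Mumford type, and
$\omega_N$ is quasi-finite.
\end{lemma}

\begin{proof}
By the logarithmic Euler sequence, $T_Y(-\log D_Y)|_{Y^\circ}$ is a quotient
of $\cO(1,0)^{r+1}\oplus\cO(0,1)^{r+1}$. Hence
$H^1(f^*T_Y(-\log D_Y))=0$ on $V$, which proves the first claim. Taking $H$
sufficiently ample shows that every point of $\fU$ is in the image of $v$ for
some $r$. The other claims can therefore be checked over $V$. By
\eqref{eq:basechange} for $(Y,D_Y)$, the two morphisms become the forgetful
maps from stable logarithmic maps and from twisted stable maps. These form
proper Deligne--Mumford stacks in each curve class \cite{Chen,GS13,AV}, and
the latter are quasi-finite over the coarse stable maps
\cite[Theorem~1.4.1]{AV}.
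\end{proof}

\section{Signed contacts from zero contacts}\label{sec:operator}

The arguments of this section do not depend on the genus.

\subsection{A common support}

Let $\fU^\circ\subset\fU$ be the open substack where $C$ is smooth and $t$ is
nowhere zero. It is isomorphic to the stack of smooth pointed curves, so it is
smooth and irreducible. Let $\fG$ be its closure. Let $\fS\subset\fU$ be the
locus where $t$ has \emph{no isolated zeros}: each zero lies on a component of
$C$ on which $t$ vanishes identically.

\begin{lemma}[Support]\label{lem:support}
The locus $\fS$ is closed and contains $\fG$. The image of $\lambda$ is $\fG$,
and $\lambda_*[\fL]=[\fG]$. For admissible $N$, the image of $\omega_N$ lies
in $\fS$.
\end{lemma}

\begin{proof}
Near an isolated zero in a fibre, $t$ is a nonzerodivisor on that fibre, so
its zero scheme is flat and quasi-finite over the base. Having an isolated
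zero is therefore an open condition. Thus $\fS$ is closed, and it contains
$\fU^\circ$.

The basic monoid of a point of $\fL$ is trivial exactly when the point lies
over $\fU^\circ$, and $\lambda$ is an isomorphism over $\fU^\circ$. By
logarithmic smoothness, this locus is dense in $\fL$. The assertions on
$\lambda$ follow from properness.

Suppose that $t=s^N$ has an isolated zero. Its order along each branch through
that point lies in $[1,b]$. At an untwisted point the order is a multiple of
$N$, which is impossible. Otherwise the point is a node of index $N$. The
orders $d,d'$ of $s$ on the two twisted branches are then the orders of $t$ on
the coarse branches. The stabilizer acts on the branches by inverse
characters, so $N$ divides $d+d'$. This contradicts $N>2b$.
\end{proof}

For admissible $N$ we may thus define
\[
 \zeta_N=\omega_{N*}[\fO_N]^{\vir}\in A_{3g-3+\ell}(\fS).
\]

\subsection{One operator for both theories}

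Let $\fZ\subset\fU$ be the closed substack where $t$ vanishes on the divisor
$k\sum_{p\in P}p$. On $\fZ$, the section $t\sigma_\Delta$ of $M(\Delta)$ is
regular and vanishes at every relative marking. This defines a closed
immersion $\theta:\fZ\to\fB$.

Write $t_P=(t(p))_{p\in P}$. At a point of $\fS$ where $t(p)=0$, the section
vanishes on the whole component through $p$. So the zero locus of $t_P$ in
$\fS$ is supported in $\fZ$, and we can define
\[
 \Psi:\ A_*(\fS)\xrightarrow{\ t_P^!\ }A_*(\fZ)
 \xrightarrow{\ \theta_*\ }A_*(\fB)\xrightarrow{\ u^!\ }A_*(B_\Gamma).
\]

\begin{proposition}[Recovering the two cycles]\label{prop:operator}
We have $\fp_\Gamma=\Psi[\fG]$, and $F_\Gamma(N)=\Psi\zeta_N$ for every
admissible $N$.
\end{proposition}

\begin{proof}
\proofstep{Step 1: punctured maps}
A logarithmic map from a logarithmic curve $C/S$ to $\cA$ is a section $h$ of
the characteristic sheaf $\overline M_C$. At a marking this sheaf has stalk
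$\overline M_S\oplus\mathbf N$, and the second coordinate of $h$ is the
contact order. A punctured map is a section $h$ of
$\overline M_C^{\mathrm{gp}}$ that lies in $\overline M_C$ away from $P$, and
at each $p\in P$ has the form $(h_p,\mu_p)$, where $h_p\in\overline M_S$ has
associated section zero. Indeed, prestability says that the punctured
logarithmic structure is generated by $M_C$ and the lifts of $h$, and the
stated condition says that this monoid is a puncturing
\cite[Section~2.1]{ACGS}.

Let $\delta_i$ be the section of $\overline M_C$ corresponding to the divisor
$x_i$. Replacing $h$ by $h-\sum_i\mu_i\delta_i$ makes all contact orders zero.
It changes neither edge lengths nor vertex heights, so it preserves basicness
and the cone stack $T$; compare \cite[Lemma~4.5]{BNR}. If $(M,t)$ is the
underlying pair of the new map, then $h_p$ corresponds to $(M|_p,t(p))$, and
the original map has underlying pair $(M(\Delta),t\sigma_\Delta)$.

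Hence $\Punct_\Gamma(\cA)$ is the zero locus of $t_P$ in $\fL$, and it maps to
$\fU_\Delta$ by $\theta\circ\lambda$. Its smooth structure map is the base
change of the smooth map $\fL\to\cA(T)$, so its refined class is $t_P^![\fL]$.
By Lemma~\ref{lem:support}, this class pushes forward to $\theta_*t_P^![\fG]$
in $A_*(\fB)$.

\proofstep{Step 2: twisted maps}
Every relative marking has index $N$, because $N$ is prime and $|\mu_i|<N$.
Giving such a twisted curve is equivalent to giving a twisted curve $\cC$ with
untwisted markings and forming its $N$th root stack $\nu$ along the $x_i$
\cite[Theorem~4.2.1]{AGV}. A line bundle with the prescribed ages is uniquely
of the form $\nu^*L(\Delta/N)$, with $(\cC,L)\in\fP_N$. We have
\[
 R\nu_*\bigl(\nu^*L(\Delta/N)\bigr)=L(\lfloor\Delta/N\rfloor)
 =L\bigl(-\textstyle\sum_{p\in P}p\bigr).
\]
Its sections are therefore the sections $s$ of $L$ with $s_P=0$. The $N$th
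power of the section corresponding to $s$ is $s^N\sigma_\Delta$.

Apply \eqref{eq:sections} to the triangle
$R\pi_*L(-\sum p)\to R\pi_*L\to\bigoplus_pL|_p$. We find that
$\Orb_\Gamma(\cA_N)$ is the zero locus of $s_P$ in $\fO_N$, with virtual class
$s_P^![\fO_N]^{\vir}$, and that it maps to $\fU_\Delta$ by
$\theta\circ\omega_N$. Since $t(p)=s(p)^N$, formula \eqref{eq:power} shows
that this class pushes forward to $N^{-m}\theta_*t_P^!\zeta_N$.

\proofstep{Step 3: passage to $(X,D)$}
Apply $u^!$ to the results of Steps~1 and~2. By \eqref{eq:basechange} and the
commutation of $u^!$ with proper pushforward, we obtain the two formulas.
\end{proof}

\section{Prime root orders in genus one}\label{sec:one}

In this section $g=1$, so $[\fG]$ and $\zeta_N$ have dimension $\ell$.

\subsection{The components of largest dimension}

Call $(C,M,t)\in\fS$ a \emph{star} if $C$ consists of a smooth genus-one curve
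$E$ and $j\geq0$ smooth rational tails $R_i$ attached to it at points $q_i$,
if $t|_E=0$, and if $t|_{R_i}$ has divisor $d_iq_i$ with $d_i\geq1$. Fixing
the marked dual graph and the $d_i$ gives a \emph{star stratum} $\Sigma$.
There are finitely many star strata, and they do not depend on $N$.

\begin{lemma}[Dimension count]\label{lem:dimension}
The stack $\fS$ has dimension $\ell$. Its components of that dimension are
$\fG$ and the closures of the star strata.
\end{lemma}

\begin{proof}
Stratify $\fS$ by the marked dual graph, the multidegree, the set $V_+$ of
components on which $t$ vanishes identically, and the orders of $t$ at the
branches of nodes on the other components. There are finitely many strata.

Consider one with $e$ nodes, and suppose $t$ is nonzero at $e_0$ of them. The
curve moves in a stack of dimension $\ell-e$. On the normalization of a
component outside $V_+$, the pair $(M,t)$ is determined by its divisor, up to
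unique isomorphism. On the normalization of a component in $V_+$, of genus
$g_w$, the line bundle moves in a Picard stack of dimension $g_w-1$. The
gluing of $M$ at a node is forced if $t$ is nonzero there, and is a free
parameter otherwise. So the stratum has dimension
\[
 \ell-e_0+\sum_{w\in V_+}(g_w-1)\ \leq\ \ell ,
\]
with equality exactly when $e_0=0$ and every component in $V_+$ has genus one.

Suppose equality holds. If $V_+$ is empty, then $t$ has no zeros and $C$ has
no nodes, so the stratum is $\fU^\circ$. Otherwise $V_+$ consists of one
smooth genus-one component $E$, and the dual graph is a tree. Every node is a
zero of $t$, and every zero lies on $E$. The stratum is then a star stratum.
\end{proof}

\subsection{The congruence and the constant coefficient}

\begin{proposition}[The congruence]\label{prop:congruence}
For every admissible $N$ there are integers $e_\Sigma(N)$ such that
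\[
 \zeta_N=[\fG]+N\sum_\Sigma e_\Sigma(N)\,[\overline\Sigma]
 \quad\text{in }A_\ell(\fS).
\]
\end{proposition}

\begin{proof}
\proofstep{Step 1: the virtual class is an integral cycle}
Since $\omega_N$ is quasi-finite with image in $\fS$, the dimension of $\fO_N$
is at most its virtual dimension $\ell$. Its local equations in
$\operatorname{Tot}(K^0)$ therefore form a regular sequence. Thus
$[\fO_N]^{\vir}$ is the fundamental cycle, a sum of $\ell$-dimensional
components with integer multiplicities. By Lemma~\ref{lem:dimension}, each
component dominates $\fG$ or some $\overline\Sigma$. Over $\fU^\circ$ the map
$\omega_N$ is an isomorphism, so $[\fG]$ has coefficient one in $\zeta_N$. It
remains to show that the reduced preimage of each $\Sigma$ is irreducible and
of degree $N$ over $\Sigma$.

\proofstep{Step 2: the roots of a star}
Let $(\cC,L,s)$ lie over a star. As $0<d_i<N$, the node $q_i$ is twisted, of
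index $N$. On the $i$th tail, $(L,s)$ is uniquely isomorphic to
$\cO(d_iq_i/N)$ with its canonical section. On the genus-one component $s=0$,
and balancing at the nodes gives
\[
 L=J\bigl(-\textstyle\sum_i d_iq_i/N\bigr),\qquad J\in\operatorname{Pic}^0(E).
\]
Conversely, any twisted curve with this dual graph and these indices, any
$J\in\operatorname{Pic}^0(E)$, and any gluings of the line bundles at the
nodes give a point over $\Sigma$. These data vary in an irreducible family, so
$\omega_N^{-1}(\Sigma)$ is irreducible.

\proofstep{Step 3: the degree}
In characteristic zero, the degree is the number of objects in a general
geometric fibre, each weighted by the inverse of its number of automorphisms.
Fix $(C,M,t)\in\Sigma$. The twisted curve is unique up to isomorphism, and has
$N^j$ automorphisms over $C$ \cite[Theorem~7.1.1]{ACV}. The bundle $J$ is an
$N$th root of the degree-zero bundle $M|_E(\sum_i d_iq_i)$. There are $N^2$
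such roots, each with $N$ automorphisms. At each node, $N$ gluings of $L$
induce the given gluing of $M$. The degree is therefore
\[
 \frac1{N^j}\cdot\frac{N^2}{N}\cdot N^j=N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Propositions~\ref{prop:operator} and~\ref{prop:congruence}, every
admissible $N$ satisfies
\[
 F_\Gamma(N)-\fp_\Gamma=N\sum_\Sigma e_\Sigma(N)\,\Psi[\overline\Sigma].
\]
Let $\varphi:A_*(B_\Gamma)\to\mathbf Q$ be any linear functional. By
Theorem~\ref{thm:FWY}, there is $Q\in\mathbf Q[x]$ with
$Q(N)=\varphi(F_\Gamma(N)-\fp_\Gamma)$ for large $N$. Take a large prime $N$
that divides no denominator of a coefficient of $Q$, nor of any of the
finitely many numbers $\varphi(\Psi[\overline\Sigma])$. In the local ring
$\mathbf Z_{(N)}$,
\[
 Q(0)\equiv Q(N)\equiv0\pmod N .
\]
This holds for infinitely many primes, so $Q(0)=0$. As $\varphi$ is arbitrary,
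$\fp_\Gamma=\CT_NF_\Gamma(N)$, and this equals $\mathfrak c_\Gamma(X/D)$ by
Theorem~\ref{thm:FWY}. By Riemann--Roch, $\Psi[\fG]$ has dimension
$\ell-m+\int_\beta c_1(T_X(-\log D))=d_\Gamma$.
\end{proof}

\section{Passage to arbitrary genus}\label{sec:all}

For $g\geq2$ the dimension of $\fS$ exceeds the virtual dimension, and the
preceding count does not apply. We use Theorem~\ref{thm:known} instead. Through
the charts $V$, it gives information about the images of $[\fG]$ and $\zeta_N$
in $A_*(\fU)$. The difficulty is that $\Psi$ is defined only on $A_*(\fS)$. We
recover the missing support by attaching rational tails at the punctures.

A prime on a symbol indicates that $b$ is replaced by $b'=b+km$. Root orders
in this section are admissible for $b'$.

\subsection{Bubbling at the punctures}

Let $\epsilon_p$, for $p\in P$, be the tautological sections on $\cA^P$. Over
$\fP\times\cA^P$, blow up the universal curve along each locus
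$p\cap\{\epsilon_p=0\}$. This gives a family of prestable curves
$\kappa:\widetilde C\to C$ with exceptional divisors $R_p$. Where
$\epsilon_p=0$, it has a rational tail $R_p$ carrying the lifted marking
$\tilde p$. Put
\[
 \widetilde M=\kappa^*M\bigl(-k\textstyle\sum_pR_p\bigr).
\]
Let $\widetilde\fU$ be the stack of sections $\tilde t$ of $\widetilde M$ whose
order at each $\tilde p$ is less than $k$ in every fibre. The inclusion
$\widetilde M\to\kappa^*M$ sends $\tilde t$ to a section $t$ of $M$. We obtain
morphisms
\[
 \fU'\xleftarrow{\ a\ }\widetilde\fU\xrightarrow{\ c\ }\fU ,
\]
recording $(\widetilde C,\widetilde M,\tilde t)$ and $(C,M,t)$ respectively.
Let $\fE\subset\widetilde\fU$ be the zero locus of $\epsilon_P$.

\begin{lemma}[Bubbling]\label{lem:bubble}
The morphism $a$ is \'etale, and $c$ is proper of Deligne--Mumford type.
Moreover $c$ maps $\fE$ to $\fZ$ and $a^{-1}(\fS')$ to $\fS$. For
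$\xi\in A_*(\fS')$,
\begin{equation}\label{eq:bubble}
 t_P^!\,c_*a^*\xi=k^m\,c_*\epsilon_P^!\,a^*\xi\quad\text{in }A_*(\fZ).
\end{equation}
\end{lemma}

\begin{proof}
On each stratum of $\cA^P$, the map $(C,\epsilon_P)\mapsto\widetilde C$ is the
gluing map that attaches two-pointed rational tails, and the vanishing
$\epsilon_p$ are the smoothing parameters of the new nodes. This map is
therefore \'etale. The bundles $\widetilde M$ are exactly those of degree $k$
on each new tail, which is an open condition. Hence $a$ is \'etale.

Choose a coordinate $z$ at $p$ and local trivializations, and let $t_i$ be the
Taylor coefficients of $t$. Near $p$ we have
$R\kappa_*\cO(-kR_p)=(z,\epsilon_p)^k$. This ideal is flat over the base, and
is spanned over it by $z^k\cO_C$ and the elements $\epsilon_p^{k-i}z^i$ with
$i<k$. So giving $\tilde t$ amounts, after any base change, to giving $t$ and,
for each $p$, functions $y_0,\dots,y_{k-1}$ with
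\[
 t_i=\epsilon_p^{\,k-i}\,y_i\qquad(0\leq i<k).
\]
The $y_i$ are the Taylor coefficients of $\tilde t$ at $\tilde p$, and our
condition says that they do not all vanish. Thus $c$ is locally a base change
of a product of weighted blowups of $\mathbf A^k$, with weights
$(k,\dots,1)$. It is proper of Deligne--Mumford type and maps $\fE$ to $\fZ$.

Consider a point of $a^{-1}(\fS')$. As $\tilde t$ is not identically zero near
$\tilde p$, it is nonzero at $\tilde p$. If $\epsilon_p=0$, then $\tilde t$
has a zero on $R_p$. That zero is not isolated, so $\tilde t$ vanishes on the
adjacent component. Hence $t$ has no isolated zeros either. Finally,
$t(p)=\epsilon_p^k\,y_0$ with $y_0$ invertible on $a^{-1}(\fS')$, and
\eqref{eq:bubble} follows from \eqref{eq:power}.
\end{proof}

\begin{lemma}[Bubbling preserves both classes]\label{lem:invariance}
In $A_*(\fS)$ we have $c_*a^*[\fG']=[\fG]$ and $c_*a^*\zeta'_N=\zeta_N$.
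\end{lemma}

\begin{proof}
The class $a^*[\fG']$ is that of the closure of $a^{-1}(\fU^\circ)$, and $c$
maps this open substack isomorphically onto $\fU^\circ$. This proves the first
identity. For the second, put
$\widetilde\fO=\widetilde\fU\times_{\fU'}\fO'_N$.

\proofstep{Step 1: roots of $\widetilde M$}
An $N$th root $\widetilde L$ of $\widetilde M$ has degree $k/N\notin\mathbf Z$
on a new tail, so the new node has index $N$. Twisting this node amounts to
choosing a line bundle $\mathcal N_p$ with a section $\eta_p$ that is an $N$th
root of the smoothing parameter $\epsilon_p$ \cite[Section~1]{Ols}. Twisting
the remaining nodes amounts to choosing a twisted curve $\cC$ over $C$.

The resulting curve $\widetilde\cC$ is the weighted blowup of $\cC$ in each
$(z,\eta_p)$, with weights $(N,1)$. Its exceptional divisors are
$\cR_p=R_p/N$. The bundle $\widetilde L(k\sum\cR_p)$ has degree zero on each
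new tail $\mathbf P(N,1)$. It is therefore trivial there, and descends to an
$N$th root $L$ of $M$ on $\cC$. Conversely, $L$ and $\eta_P$ determine
$\widetilde L$. So the stack of roots of $\widetilde M$ is $\fP_N\times\cA^P$.

\proofstep{Step 2: sections}
The derived pushforward of $\cO(-k\cR_p)$ to $\cC$ is the ideal generated by
monomials of weight at least $k$. Since $k<N$, this ideal is $(z,\eta_p^k)$.
We obtain a distinguished triangle
\[
 R\tilde\pi_*\widetilde L\longrightarrow
 R\pi_*L\oplus\bigoplus_pL|_p\otimes\mathcal N_p^{-k}
 \longrightarrow\bigoplus_pL|_p ,
\]
whose second arrow is $(s,(w_p)_p)\mapsto(s(p)-\eta_p^kw_p)_p$. For a section
$\tilde s$ of $\widetilde L$, the element $w_p$ is $\tilde s(\tilde p)$. Since
$\tilde t=\tilde s^N$ and $N>k$, the open condition defining $\widetilde\fU$
says that each $w_p$ is an isomorphism $\mathcal N_p^k\simeq L|_p$.

Consequently $\widetilde\fO$ is cut out by the equations $\eta_p^k=s(p)$ in a
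stack smooth over $\fO_N$. In other words, the projection
$q:\widetilde\fO\to\fO_N$ is the iterated $k$th root stack along the sections
$s(p)$. It is proper and flat of degree one. By \eqref{eq:sections},
$[\widetilde\fO]^{\vir}$ is obtained from $[\fO_N]^{\vir}$ by smooth pullback
followed by the Gysin map of these equations. They are monic in the $\eta_p$,
so this composite is $q^*$. Therefore
\[
 c_*a^*\zeta'_N=\omega_{N*}q_*q^*[\fO_N]^{\vir}=\zeta_N. \qedhere
\]
\end{proof}

\subsection{Reduction to the case without relative markings}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\proofstep{Step 1: an operator without supports}
Let $W=\Mbar\times_{\fU_\Delta}\fE$, formed using $\theta\circ c$. It is a
Deligne--Mumford stack with a proper map $\chi:W\to B_\Gamma$, and it maps to
$\fU'$ through $a$. Define
\[
 \Phi=u^!\,\epsilon_P^!\,a^*:A_*(\fU')\longrightarrow A_*(W).
\]
This operator commutes with smooth base change on $\fU'$. By
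\eqref{eq:bubble}, $\Psi(c_*a^*\xi)=k^m\chi_*\Phi\xi$ for $\xi\in A_*(\fS')$.
Lemma~\ref{lem:invariance} and Proposition~\ref{prop:operator} now give
\begin{equation}\label{eq:nosupport}
 \fp_\Gamma=k^m\chi_*\Phi[\fG'],\qquad F_\Gamma(N)=k^m\chi_*\Phi\zeta'_N ,
\end{equation}
where $[\fG']$ and $\zeta'_N$ are regarded as classes on $\fU'$.

\proofstep{Step 2: one projective chart suffices}
Over $W$, the curve $C$ carries a stable map to $X$ and $\kappa$ is
projective. So $\widetilde C$ has a relatively ample line bundle $H$. After
taking a power, $H$ and $\widetilde M\otimes H$ are globally generated and
have no $H^1$ on every fibre.

Fix $r>\dim W$. Pairs of $(r+1)$-tuples of sections of these two bundles form
a vector bundle over $W$. Let $S$ be the open substack where both tuples
generate. Its complement has codimension at least $r$, so
$A_*(W)\to A_*(S)$ is injective by homotopy invariance and excision.

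The tuples lift $S\to\fU'$ to the chart $v:V'\to\fU'$ of
Lemma~\ref{lem:charts}. We keep in $V'$ only the finitely many curve classes
that occur. The smooth morphism $S\times_{\fU'}V'\to S$ has a section, so
pullback along it is injective as well. For $\xi\in A_*(\fU')$, the pullback
of $\Phi\xi$ to $S\times_{\fU'}V'$ is also the pullback of the class
$\Phi(v^*\xi)$ on $W\times_{\fU'}V'$. Hence
\begin{equation}\label{eq:detect}
 v^*\xi=0\quad\Longrightarrow\quad\Phi\xi=0 .
\end{equation}

\proofstep{Step 3: interpolation}
For each curve class retained in $V'$, let $\Gamma_Y$ be the datum on
$(Y,D_Y)$ with genus $g$, $\ell$ interior markings and no relative markings.
As $v$ is unobstructed, $v^*$ is its virtual pullback. By
\eqref{eq:basechange} and Lemma~\ref{lem:support}, the classes $v^*[\fG']$ and
$v^*\zeta'_N$ are the restrictions to $V'$ of $\fp_{\Gamma_Y}$ and
$F_{\Gamma_Y}(N)$.

Lagrange interpolation provides large admissible primes $N_i$ and rational
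numbers $\gamma_i$ such that $\CT_NF(N)=\sum_i\gamma_iF(N_i)$ for
$F=F_\Gamma$ and for each of the finitely many $F=F_{\Gamma_Y}$. Put
\[
 \xi=[\fG']-\sum_i\gamma_i\,\zeta'_{N_i}\in A_*(\fU').
\]
Theorems~\ref{thm:FWY} and~\ref{thm:known} for $(Y,D_Y)$ give $v^*\xi=0$. By
\eqref{eq:nosupport} and \eqref{eq:detect},
\[
 \fp_\Gamma-\CT_NF_\Gamma(N)=k^m\chi_*\Phi\xi=0 .
\]
Theorem~\ref{thm:FWY} identifies the constant coefficient with
$\mathfrak c_\Gamma(X/D)$, and Riemann--Roch gives the stated dimension.
\end{proof}

\end{document}
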